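\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\one}{{\bf 1}}

\title[The critical dimension for multi-bump solutions]{The critical lattice dimension for multi-bump solutions of $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ with periodic $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a positive, nonconstant, periodic function on $\R^n$, $n\ge5$. We ask for which $k$ the equation
\[
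-\Delta u=K(x)u^{\frac{n+2}{n-2}},\quad u>0\quad\mbox{in}\quad\R^n
\]
has a solution with bumps along a $k$-dimensional lattice. Li, Wei and Xu obtained the answer $k<\frac{n-2}{2}$ under flatness conditions of order greater than $n-2$ on $K$. We prove that for bounded solutions this is the answer for every H\"older continuous $K$. For general solutions we find the exact range of $k$ when the critical points of $K$ have arbitrary orders $\beta>1$. Critical points of order $\beta\in(\frac{n-2}{2},n-2]$ can enlarge the range to $k<\frac{(n-2)^2}{2\beta-n+2}$, which may include $k=n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $C^2$ solutions of the scalar curvature equation
\begin{equation}\label{eq}
-\Delta u=K(x)u^{p},\quad u>0\quad\mbox{in}\quad\R^n,\qquad p=\frac{n+2}{n-2},\quad n\ge3,
\end{equation}
where $K$ is positive and periodic. We write $\nu=\frac{n-2}{2}$ and identify $\R^k$ with $\R^k\times\{0\}\subset\R^n$.

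By a theorem of Caffarelli, Gidas and Spruck \cite{CGS}, the solutions for $K\equiv1$ are the bubbles
\[
U_{\mu,\xi}(x)=\mu^{-\nu}U\Big(\frac{x-\xi}{\mu}\Big),\qquad U(x)=\alpha(1+|x|^2)^{-\nu},\quad \alpha=(n(n-2))^{\nu/2}.
\]
For periodic $K$, solutions with finitely many bumps near maximum points go back to Li \cite{L93,L95}; see also Yan \cite{Y}. For radial $K$, Wei and Yan \cite{WY} placed a large number of bumps on a circle.

Our starting point is the work of Li, Wei and Xu \cite{LWX}. They assume that $K$ is periodic in $k$ variables and has a critical point with leading term $\sum a_j|x_j|^\beta$, where $a_j\ne0$, $\sum a_j<0$ and $n-2<\beta<n$. For $1\le k<\frac{n-2}{2}$ they construct solutions concentrating on finite and infinite $k$-dimensional lattices. The solutions with infinitely many bumps satisfy
\begin{equation}\label{bump}
\inf_{x\in\R^k_+}\ \sup_{B_R(x)}u>0\quad\mbox{for some }R>0,\qquad \R^k_+=[0,\infty)^k\times\{0\}.
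\end{equation}
They also prove that (\ref{bump}) is impossible for $k\ge\frac{n-2}{2}$ if $K$ is periodic in all variables and satisfies the flatness condition $(*)_\beta$ of \cite{L95} with $\beta>n-2$. Deng, Lin and Yan \cite{DLY} and Guo, Peng and Yan \cite{GPY} proved local uniqueness and periodicity of such solutions, and \cite{GPY} allows more general subsets of $\Z^k$. Guo and Yan \cite{GY} construct periodic solutions directly in a strip. To our knowledge, all these constructions need $k<\frac{n-2}{2}$ and a critical point of order greater than $n-2$. In particular they apply to no Morse function.

Here we remove the flatness hypothesis for bounded solutions, and we find the critical value of $k$ for general solutions for all orders of flatness. This value is not always $\frac{n-2}{2}$.

Let $K$ be $C^1$ near $x_*$. We say that $K$ is \emph{flat} at $x_*$ if
\[
K(x+y)-K(x)-\nabla K(x)\cdot y=o\big(|\nabla K(x)||y|+|y|^{n-2}\big)\quad\mbox{as }(x,y)\to(x_*,0).
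\]
We say that $x_*$ is a \emph{critical point of order} $\beta>1$ if, in some orthonormal coordinates,
\begin{equation}\label{order}
\nabla K(x_*+x)=\nabla Q(x)+o(|x|^{\beta-1}),\quad Q(x)=\sum_{j=1}^na_j|x_j|^\beta,\quad a_j\neq0,\quad\sum_j a_j\ne0 .
\end{equation}
Such a point is \emph{active} if $\sum a_j<0$ and $\frac{n-2}{2}<\beta\le n-2$. Our hypotheses are the following.
\begin{enumerate}
\item[\bf(K1)] $K$ is positive, H\"older continuous, and $1$-periodic in each variable.
\item[\bf(K2)] $K\in C^1(\R^n)$, and $K$ is flat at all but finitely many points modulo $\Z^n$. Each exceptional point is a critical point of some order $\beta\in(1,n-2]$.
\end{enumerate}
A function is flat at its regular points and at its critical points of order greater than $n-2$. It is flat everywhere if it satisfies $(*)_\beta$ with $\beta>n-2$; see Lemma \ref{A3}. Under {\bf(K2)} we set
\[
k^*(K)=\begin{cases}\dfrac{n-2}{2}&\mbox{if $K$ has no active point},\\[3mm]
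\dfrac{(n-2)^2}{2\beta_*-n+2}&\mbox{if $\beta_*$ is the least order of an active point.}\end{cases}
\]

\medskip
\noindent{\bf Main Theorem.} {\em Let $n\ge5$ and $1\le k\le n$, and let $K$ be a nonconstant function satisfying {\bf(K1)}.
\begin{enumerate}
\item[(a)] Equation (\ref{eq}) has a bounded solution satisfying (\ref{bump}) if and only if $k<\frac{n-2}{2}$.
\item[(b)] If {\bf(K2)} holds, then (\ref{eq}) has a solution satisfying (\ref{bump}) if and only if $k<k^*(K)$.
\end{enumerate}}
\medskip

This follows at once from the three theorems below. In the first two we normalize $K$ to have mean $1$, which amounts to multiplying $u$ by a constant. Let $\chi$ be the periodic solution of $-\Delta\chi=K-1$ with mean zero. For $1\le k<\nu$ put
\[
A_1=\int_{[0,1]^n}|\nabla\chi|^2\int_{\R^n}U^{2p},\qquad A_2=\nu\alpha\sum_{j\in\Z^k\setminus\{0\}}|j|^{2-n}\int_{\R^n}U^p,\qquad t_*=(A_1/A_2)^{1/n}.
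\]
Then $t_*>0$ exactly when $K$ is not constant.

\begin{Theorem}\label{T1}
Let $n\ge5$ and $1\le k<\frac{n-2}{2}$, and let $K$ be nonconstant, of mean $1$, and satisfy {\bf(K1)}. For every large integer $l$, equation (\ref{eq}) has at least $n+1$ solutions which are $l$-periodic in $x_1,\dots,x_k$ and distinct modulo translations by $\Z^n$. As $l\to\infty$, they satisfy, uniformly in $\R^n$,
\[
u=(1+o(1))\sum_{j\in\Z^k}U_{\mu,\xi+lj}\quad\mbox{with}\quad \mu=(t_*+o(1))\,l^{\frac{n-2}{n}},\quad\xi\in\R^n .
\]
\end{Theorem}

These bubbles are much wider than the period of $K$. The oscillation of $K$ lowers the energy of such a bubble by about $\frac12A_1\mu^{-2}$. This term balances the interaction between the bubbles, whatever the critical points of $K$ are.

To go beyond $\frac{n-2}{2}$ we put thin bubbles on top of wide ones.

\begin{Theorem}\label{T2}
Let $K$ have mean $1$ and satisfy {\bf(K1)}, and let $0$ be an active point of order $\beta$. Assume $n\ge5$, or $n=4$ and $\beta>\frac43$. Let $1\le k\le n$ and $k<\frac{(n-2)^2}{2\beta-n+2}$. For every $\epsilon\in(0,1)$, equation (\ref{eq}) has a solution with $|u-\bar u|\le\epsilon\bar u$, where
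\[
\bar u=\cW+K(0)^{-\frac{1}{p-1}}\sum_{P\in S}U_{\lambda_P,P},\qquad \lambda_P^{\beta-\nu}=t_0\cW(P).
\]
Here $t_0>0$ is a constant, $\cW$ is a bubble or a periodic row of bubbles, and $S\subset\Z^n$ contains a translate of $N'\Z^k$ for some integer $N'\ge1$. This solution is unbounded and satisfies (\ref{bump}).
\end{Theorem}

The threshold in Theorem \ref{T2} has a simple explanation. Put
\begin{equation}\label{s}
s=s(\beta)=\frac{\nu}{\beta-\nu}=\frac{n-2}{2\beta-n+2}\ge1 .
\end{equation}
A thin bubble at an active point, standing on a background of height $h$, is in equilibrium when its mass $\int u^p$ is of order $h^s$. The background decays at best like $|x|^{2-n}$, and $\sum_{P\in\Z^k\setminus\{0\}}|P|^{-(n-2)s}$ converges exactly when $k<(n-2)s$. The last theorem shows that no other configuration does better.

\begin{Theorem}\label{T3}
Let $n\ge3$, let $K$ satisfy {\bf(K1)}, and let $u$ be a solution of (\ref{eq}) satisfying (\ref{bump}) for some $1\le k\le n$. If $u$ is bounded, then $k<\frac{n-2}{2}$. If {\bf(K2)} holds, then $k<k^*(K)$.
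\end{Theorem}

For Morse functions all orders equal $2$, and $\sum a_j<0$ at a maximum. The three theorems then give a complete answer in every dimension.

\begin{Corollary}
Let $K\in C^2$ satisfy {\bf(K1)} and be a Morse function with $\Delta K\ne0$ at its critical points. The integers $k\in[1,n]$ for which (\ref{eq}) has a solution satisfying (\ref{bump}) are: none if $n=3$; $k=1$ if $n=4$; all $k\le5$ if $n=5$; and all $k<\frac{n-2}{2}$ if $n\ge6$.
\end{Corollary}

\begin{remark}
The existence theorem of \cite{LWX} also covers finite lattices, and coefficients that are periodic in $k$ variables only. Theorem \ref{T1} covers neither, and neither is possible without a further hypothesis. If $K$ does not depend on $x_1$, the method of moving planes makes each finite energy solution symmetric and decreasing about a hyperplane $x_1={\rm const}$, which excludes a finite row of bumps. If $K$ is periodic in $x_1,\dots,x_k$ and $\partial_nK>0$, a solution as in Theorem \ref{T1} would give $\int\partial_nK\,u^{p+1}=0$ over a period strip, on multiplying (\ref{eq}) by $\partial_nu$.
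\end{remark}

\begin{remark}
The Main Theorem also holds for $n=3,4$, with one possible exception. We do not prove the existence assertion in (b) when $n=4$ and $\beta_*\le\frac43$.
\end{remark}

We close with some comments on the methods. The existence proofs use the Lyapunov--Schmidt reduction \cite{FW,B,R} in weighted norms, in the tradition of \cite{WY,LWX,GY}. The function $\chi$ is the usual corrector of periodic homogenization \cite{BLP}; for a perturbation of the bubble in a discrete setting, see \cite{GN}. The function $\Phi$ in Section \ref{S4} plays the role of the reduced functional of \cite{AGP}. Unbounded solutions made of infinitely many bubbles are known for specially designed coefficients, see for example \cite{T}, whereas here $K$ is given. The role of the order $\frac{n-2}{2}$, and the relation between the height of a bubble and its background, were found by Chen and Lin \cite{CL1,CL2}. The local analysis in Section \ref{S5} follows their work and \cite{L95}, except that we use convexity and an $L^1$ estimate in place of moving planes. Lemma \ref{mass} is a version of the last step of the nonexistence proof in \cite{LWX}.

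Section \ref{S2} contains the reduction. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, and some elementary estimates are collected in Appendix A. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$.

\section{Finite dimensional reduction}\label{S2}

In Sections \ref{S2}--\ref{S4}, $K$ satisfies {\bf(K1)} and has mean $1$. Let $\Gamma$ be the fundamental solution of $-\Delta$ and let $Gf=\Gamma*f$. Let $Z=(Z_0,\dots,Z_n)$ be the gradient of $U_{\mu,\xi}$ with respect to $(\mu,\xi)$ at $(1,0)$:
\begin{equation}\label{Z}
Z_0=\nu\frac{|x|^2-1}{|x|^2+1}U,\qquad Z_j=\frac{2\nu x_j}{1+|x|^2}U\quad(1\le j\le n).
\end{equation}
Then $Z=G(pU^{p-1}Z)$. Every solution of $-\Delta\phi=pU^{p-1}\phi$ with $|\phi|\le CU$ is a linear combination of $Z_0,\dots,Z_n$; see \cite{R,BE}. Differentiating $\int U_{\mu,0}^p$ and $\int U_{\mu,0}^{2p}$ in $\mu$ gives
\begin{equation}\label{ids}
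p\int U^{p-1}Z_0=\nu\int U^p,\qquad p\int U^{2p-1}Z_0=-\int U^{2p}.
\end{equation}
Fix $\psi\in C_c^\infty(B_1;\R^{n+1})$ with $\int\psi_iZ_j=\delta_{ij}$.

Let $0\le k<\nu$. The substitution $v(x)=\mu^\nu u(\xi+\mu x)$ turns $l\Z^k$-periodic solutions of (\ref{eq}) into $L\Z^k$-periodic solutions of
\[
-\Delta v=\hat Kv^p,\qquad \hat K(x)=K(\xi+\mu x),\qquad L=l/\mu .
\]
In this section ``periodic'' means $L\Z^k$-periodic, $\mu$ and $L$ are large, and $o(1)$ refers to $\mu,L\to\infty$, uniformly in $\xi$. Write $x=(y,z)\in\R^k\times\R^{n-k}$ and set
\begin{gather*}
f^\#=\sum_{j\in\Z^k}f(\cdot-Lj),\qquad W=U^\#,\qquad W_p=(U^p)^\#,\qquad V=p\hat KW^{p-1},\\
\Omega=[-\tfrac L2,\tfrac L2]^k\times\R^{n-k},\qquad\|\phi\|_*=\sup\frac{|\phi|}{W},\qquad\|f\|_{**}=\int_\Omega W|f| .
\end{gather*}
For $k=0$ this means $f^\#=f$, $\Omega=\R^n$ and $L=\infty$. Let $X$ be the Banach space of continuous periodic functions with $\|\phi\|_*<\infty$. By Lemma \ref{A1}, $\|GW^p\|_*+\int_\Omega W^p\le C$. By Fubini's theorem, $\int_\Omega f\,Gg=\int_\Omega g\,Gf$ for periodic $f,g$ with $|g|\le CW^p$ and $\|f\|_{**}<\infty$.

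\begin{Lemma}\label{lin}
{\rm(i)} The operator
\[
{\mathcal L}(\phi,c)=\Big(\phi-G(V\phi+c\cdot\psi^\#),\ \int\phi\psi\Big)
\]
is an isomorphism of $X\times\R^{n+1}$, and $\|{\mathcal L}^{-1}\|\le C$.

{\rm(ii)} Let $\phi=G(V\phi+f+c\cdot\psi^\#)$, where $\phi,f$ are periodic and $\|W^{p-1}\phi\|_{**}+\|f\|_{**}<\infty$. Put $\delta=\|f\|_{**}+|\int\phi\psi|$. Then
\[
\|W^{p-1}\phi\|_{**}\le C\delta,\qquad c=-\int_\Omega Z^\#f+o(\delta).
\]
If $k=0$ and $K\equiv1$, the term $o(\delta)$ vanishes.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Let $Y=pU^{p-1}Z$ and $e=Z^\#-G(VZ^\#)$. Then
\[
e=G\big((1-\hat K)Y^\#\big)+G\big(\hat K(Y^\#-pW^{p-1}Z^\#)\big).
\]
Since $|Z|\le CU$, we have $|Y^\#-pW^{p-1}Z^\#|\le C(W^p-W_p)$. Lemmas \ref{A1} and \ref{A2} give $\|e\|_*=o(1)$.

\smallskip\noindent
{\bf Step 2.} We show that $\|(\phi,c)\|\le C\|{\mathcal L}(\phi,c)\|$. Otherwise there is a sequence with $\mu,L\to\infty$ and $\|\phi\|_*+|c|=1$ along which $\int\phi\psi\to0$ and $\|g\|_*\to0$, where $g=\phi-GF$ and $F=V\phi+c\cdot\psi^\#$. By Step 1,
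\[
o(1)=\int_\Omega eF=\int_\Omega Z^\#(c\cdot\psi^\#)+\int_\Omega Z^\#Vg=c+o(1).
\]
The functions $GF$ are bounded in $C^1_{loc}$, so a subsequence of $\phi$ converges locally uniformly to some $\phi_\infty$ with $|\phi_\infty|\le U$. As $\hat K\rightharpoonup1$ weakly-$*$, we have $-\Delta\phi_\infty=pU^{p-1}\phi_\infty$. Also $\int\phi_\infty\psi=0$, so $\phi_\infty=0$. Now (\ref{tail}) gives $\|G(V\phi)\|_*\le C/R+o(1)$ for every $R$. Hence $\|\phi\|_*\to0$, a contradiction.

\smallskip\noindent
{\bf Step 3.} Fix $\mu,L$ and let ${\mathcal K}\phi=G(V\phi)$. If $\phi_i$ is bounded in $X$, a subsequence of ${\mathcal K}\phi_i$ converges uniformly on each set $\{|z|\le R\}$. By the last assertion of Lemma \ref{A1}, ${\mathcal K}^2\phi_i$ then converges in $X$. Thus ${\mathcal K}^2$ is compact, and $\mathcal L$ is Fredholm of index zero. This proves (i).

\smallskip\noindent
{\bf Step 4.} For (ii), let $g=W^p\,{\rm sgn}\,\phi$ and $(\phi',c')={\mathcal L}^{-1}(Gg,0)$, so that $\|\phi'\|_*+|c'|\le C$. The symmetry of $G$ gives
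\[
\int_\Omega W^p|\phi|+c'\cdot\int\phi\psi=\int_\Omega\phi'f ,
\]
and the first estimate follows. With $F=V\phi+f+c\cdot\psi^\#$ we also have
\[
\int_\Omega Z^\#f+\int_\Omega Z^\#(c\cdot\psi^\#)=\int_\Omega eF=o(\delta+|c|),
\]
which gives the second. If $k=0$ and $K\equiv1$, then $e=0$.
\end{proof}

The nonlinear problem includes a forcing term $\sigma$, which is needed in Section \ref{S4}.

\begin{Proposition}\label{red}
There is $\delta_0>0$ such that, for every periodic measurable $\sigma$ with $\|\sigma\|_*$ small, the problem
\begin{equation}\label{proj}
v=G\big(\hat K(v+\sigma)^p+c\cdot\psi^\#\big),\qquad\int v\psi=\int U\psi
\end{equation}
has exactly one solution $(v(\sigma),c(\sigma))\in X\times\R^{n+1}$ with $\|v-W\|_*+|c|\le\delta_0$. It satisfies
\begin{equation}\label{size}
\|v-W\|_*+|c|\le C(\mu^{-2}+L^{-1}+\|\sigma\|_*).
\end{equation}
As $\mu,L\to\infty$ and $\|\sigma\|_*\to0$,
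\begin{equation}\label{diff}
c(\sigma)-c(0)=-\int_\Omega Z^\#V\sigma+o(\|\sigma\|_*).
\end{equation}
\end{Proposition}

\begin{proof}
Write (\ref{proj}) as ${\mathcal H}(v,c,\sigma)=0$. Since $\|GW^p\|_*\le C$, the map $\mathcal H$ is smooth on $\{\|v-W\|_*+\|\sigma\|_*<\frac12\}$, and its derivatives of each order are bounded uniformly in $\mu,\xi,L$. Its derivative in $(v,c)$ at $(W,0,0)$ is $\mathcal L$. Moreover
\[
G(\hat KW^p)-W=G\big((\hat K-1)W_p\big)+G\big(\hat K(W^p-W_p)\big),
\]
so $\|{\mathcal H}(W,0,0)\|\le C(\mu^{-2}+L^{-1})$ by Lemmas \ref{A1} and \ref{A2}. The contraction principle gives existence, uniqueness, (\ref{size}), and $\|\phi\|_*\le C\|\sigma\|_*$ for $\phi=v(\sigma)-v(0)$. This $\phi$ satisfies $\int\phi\psi=0$. It solves the equation in Lemma \ref{lin}(ii) with multiplier $c(\sigma)-c(0)$ and with $|f-V\sigma|\le o(\|\sigma\|_*)W^p$. This gives (\ref{diff}).
\end{proof}

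For fixed $l$ and $\sigma=0$, define the reduced energy
\[
E(\mu,\xi)=\int_\Omega\Big(-\frac12v\Delta v-\frac{1}{p+1}\hat Kv^{p+1}\Big).
\]
It is $\Z^n$-periodic in $\xi$, because $\hat K$ is.

\begin{Lemma}\label{energy}
If $v$ and $\sigma$ are scaled back to the original variables, then $(v,c)$ depends continuously on $(\mu,\xi,\sigma)$. The function $E$ is smooth, and
\begin{equation}\label{grad}
\mu\nabla_{(\mu,\xi)}E=Mc(0),\qquad|\nabla_\xi E|\le C_m\mu^{-m}\quad\mbox{for every }m\ge1,
\end{equation}
where the matrix $M=I+o(1)$ is continuous in $(\mu,\xi)$.
\end{Lemma}

\begin{proof}
Fix $(\mu,\xi)$. For small $\theta=(\theta_0,\theta')$, write the problem with parameters $(\mu e^{\theta_0},\xi+\mu\theta')$ in the variables scaled by $(\mu,\xi)$. It is (\ref{proj}) with the same $\hat K$, $L$ and constant $\int U\psi$, and with $\psi$ otherwise replaced by
\[
\psi^\theta(x)=e^{-(\nu+2)\theta_0}\psi\big(e^{-\theta_0}(x-\theta')\big).
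\]
This system is smooth in $(v,c,\sigma,\theta)$, with uniformly bounded derivatives. By the implicit function theorem and uniqueness, so is its solution as a function of $(\sigma,\theta)$. The energy is scale invariant, so $E$ is smooth and $|\nabla_\xi^mE|\le C_m\mu^{-m}$. By periodicity, each $\xi$-derivative of $E$ of positive order vanishes somewhere in the unit cube. Hence $\sup_\xi|\nabla_\xi E|\le C_m\sup_\xi|\nabla^m_\xi E|$, which is the second part of (\ref{grad}).

At $\theta=0$, the symmetry of $G$ gives
\[
\partial_{\theta_i}E=\int_\Omega(-\Delta v-\hat Kv^p)\partial_{\theta_i}v=\sum_jM_{ij}c_j,\qquad M_{ij}=\int\psi_j\partial_{\theta_i}v .
\]
Both $\int v\psi^\theta$ and $\int U_{e^{\theta_0},\theta'}\psi^\theta$ are independent of $\theta$. Therefore
\begin{equation}\label{M}
M_{ij}=-\int v\,\partial_{\theta_i}\psi_j^\theta=-\int U\partial_{\theta_i}\psi^\theta_j+o(1)=\int Z_i\psi_j+o(1).
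\end{equation}
\end{proof}

\section{Solving the finite dimensional problem}\label{S3}

Let $1\le k<\nu$, $\sigma=0$ and $\mu=tl^{(n-2)/n}$, with $t$ in a compact subset of $(0,\infty)$. Then $\mu,L\to\infty$ as $l\to\infty$, and $L^{2-n}=t^n\mu^{-2}$.

\begin{Lemma}\label{expand}
Uniformly in $t$ and $\xi$, we have $\mu\partial_\mu E=\mu^{-2}(A_1-A_2t^n+o(1))$.
\end{Lemma}

\begin{proof}
Write $v=W+\phi_1+\phi_2$ with $\phi_1=G((\hat K-1)W_p)$. By Lemma \ref{A2},
\[
\phi_1=\mu^{-2}\hat\chi W_p+O(\mu^{-3}W),\qquad\hat\chi(x)=\chi(\xi+\mu x).
\]
Then $\phi_2=G(V\phi_2+f+\cN+c\cdot\psi^\#)$, where
\[
f=V\phi_1+\hat K(W^p-W_p),\qquad\cN=\hat K(v^p-W^p)-V(v-W).
\]
Lemma \ref{A1} gives $|f|\le C\mu^{-2}W^{p-1}$, and (\ref{size}) gives $|\cN|\le o(1)W^{p-1}(|\phi_1|+|\phi_2|)$. Also $\int\phi_2\psi=\int(U-W-\phi_1)\psi=O(\mu^{-2})$. By Lemma \ref{lin}(ii) we obtain first $\|W^{p-1}\phi_2\|_{**}\le C\mu^{-2}$, and then
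\[
c=-\int_\Omega Z^\#f+o(\mu^{-2})=O(\mu^{-2}).
\]
On each fixed ball, $Z^\#\to Z$ and
\[
\mu^2f=p\hat K\hat\chi U^{2p-1}+p\alpha t^n\sum_{j\in\Z^k\setminus\{0\}}|j|^{2-n}\,\hat KU^{p-1}+o(1).
\]
By (\ref{tail}), the integral of $\mu^2|Z^\#f|$ over $\Omega\setminus B_R$ is at most $C/R+o(1)$. Now $\hat K\rightharpoonup1$, and $\hat K\hat\chi$ converges weakly to the mean of $K\chi$, which is $\int_{[0,1]^n}|\nabla\chi|^2$. With (\ref{ids}) this gives $\mu^2c_0=A_1-A_2t^n+o(1)$. The lemma follows from (\ref{grad}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Consider $E$ on the product of $\{t_*/2\le t\le2t_*\}$ with the torus $\R^n/\Z^n$. By Lemma \ref{expand}, $\nabla E$ points strictly inward on the boundary. The product has Lusternik--Schnirelmann category $n+1$, so $E$ has at least $n+1$ critical points. At each of them $c=0$ by (\ref{grad}), and $t=t_*+o(1)$. Thus $v$ gives a solution of (\ref{eq}). It is $C^2$ because $K$ is H\"older continuous, and it has the stated form by (\ref{size}).

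Suppose that two critical points give the same solution up to an integer translation. Choose representatives $(\mu,\xi)$ and $(\mu',\xi')$ for which the solutions coincide. By the form of the solution, after shifting $\xi'$ by an element of $l\Z^k$ we have $(\mu',\xi')=(\mu e^{\theta_0},\xi+\mu\theta')$ with $\theta=o(1)$. The constraint in (\ref{proj}) gives $\int v\psi^\theta=\int v\psi$. As in (\ref{M}), the Jacobian matrix of $\theta\mapsto\int v\psi^\theta$ is $-I+o(1)$ for $\theta=o(1)$. Hence $\theta=0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $0$ be an active point of order $\beta$, let $K_0=K(0)$, and let $s$ be given by (\ref{s}). We first construct one thin bubble on an almost constant background.

\begin{Lemma}\label{inner}
There are constants $t_0,b>0$ and, for small $\delta>0$, closed balls ${\mathcal B}_\delta\subset\R^{n+1}$ with the following property. Fix $\rho\ge1$. To all $\omega\in{\mathcal B}_\delta$, $\eta>0$ and $h\in L^\infty(B_\rho)$ with
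\[
\eta^{p-1}\rho^2\le\delta,\qquad|h-\eta|\le\delta\eta,
\]
one can assign continuously a point $T\in{\mathcal B}_\delta$ and a function $w$, normed by $\sup|w|/U$, such that:
\begin{enumerate}
\item[(i)] as $\delta\to0$, uniformly in all data, $w=(1+o(1))K_0^{-1/(p-1)}U_{\lambda_0,0}$ with $\lambda_0^{\beta-\nu}=t_0\eta$, and $w=(b+o(1))\eta^s\Gamma$ outside $B_1$;
\item[(ii)] if $T=\omega$, then $w=G\big(K\one_{B_\rho}((w+h)^p-h^p)\big)$;
\item[(iii)] if $\eta$ stays in a compact subset of $(0,\infty)$, then $w$ stays in a compact set.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use Lemma \ref{lin} and its norms with $k=0$ and $K\equiv1$. Let $\omega=(t,\zeta)$, with $t$ in a compact subset of $(0,\infty)$ and $|\zeta|\le1$. Put
\[
\lambda^{\beta-\nu}=t\eta,\qquad x=\lambda(y+\zeta),\qquad w(x)=K_0^{-\frac1{p-1}}\lambda^{-\nu}(U+\varphi)(y).
\]
Let $D=\{y:|x|<\rho\}$, $\tilde K(y)=\one_D(y)K(x)/K_0$ and $\tilde h(y)=K_0^{1/(p-1)}\lambda^\nu h(x)$. On $D$ we have $\tilde h=(1+o(1))K_0^{1/(p-1)}\lambda^\beta/t$. We solve
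\begin{equation}\label{in}
\varphi=G\big(pU^{p-1}\varphi+f(\varphi)+c\cdot\psi\big),\qquad\int\varphi\psi=0,
\end{equation}
where $f(\varphi)=\tilde K((U+\varphi+\tilde h)^p-\tilde h^p)-U^p-pU^{p-1}\varphi$. For $c=0$ this is the equation in (ii).

\smallskip\noindent
{\bf Step 1.} Let $e=e_1+e_2+e_3$, where
\[
e_1=|\tilde K-1|U^p,\qquad e_2=\one_{\{U\ge\lambda^\beta\}}\lambda^\beta U^{p-1},\qquad e_3=\one_{D\cap\{U<\lambda^\beta\}}\lambda^{\beta(p-1)}U .
\]
Considering the sets $\{U\ge\lambda^\beta\}$ and $\{U<\lambda^\beta\}$ separately, we find, for $\|\varphi\|_*,\|\varphi'\|_*\le\frac12$,
\begin{equation}\label{f}
|f(0)|\le Ce,\qquad|f(\varphi)-f(\varphi')|\le C\Big(\frac eU+(\|\varphi\|_*+\|\varphi'\|_*)U^{p-1}\Big)|\varphi-\varphi'| .
\end{equation}
We have $|\tilde K-1|\le C\min(1,\lambda(1+|y|))^\beta$. Hence $e_1+e_2\le o(1)(1+|y|)^{-n-1}$, and $\|G(e_1+e_2)\|_*=o(1)$ by (\ref{pot}). Since $\lambda^{\beta(p-1)-2}\asymp\eta^{p-1}$, (\ref{pot}) also gives $\|Ge_3\|_*\le C\eta^{p-1}\rho^2\le C\delta$. By the contraction principle, (\ref{in}) has a unique small solution, and $\|\varphi\|_*=o(1)$.

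The data enter $f$ only through a bounded, compactly supported function which depends continuously on them in $L^1$. Hence $(\varphi,c)$ depends continuously on the data. The function $w$ is the potential of a bounded density supported in $\bar B_\rho$. Such potentials depend continuously and compactly on the density, for the $L^1$ topology on bounded subsets of $L^\infty(B_\rho)$. This gives the continuity of $w$, and (iii).

\smallskip\noindent
{\bf Step 2.} We have
\begin{equation}\label{dom}
\lambda^{-\beta}U(e_1+e_2)\le C(1+|y|)^\beta U^{p+1}+U^p\in L^1,\qquad \lambda^{-\beta}\int Ue_3\le\lambda^{\beta(p-1)}\int_DU\le C\delta .
\end{equation}
So $\|e\|_{**}\le C\lambda^\beta$, and (\ref{f}) gives $\|f(\varphi)-f(0)\|_{**}\le o(1)(\lambda^\beta+\|U^{p-1}\varphi\|_{**})$. By Lemma \ref{lin}(ii), $\|U^{p-1}\varphi\|_{**}\le C\lambda^\beta$ and $c=-\int Zf(0)+o(\lambda^\beta)$. By (\ref{order}) and (\ref{dom}), $c=-\lambda^\beta({\mathcal F}(\omega)+o(1))$, where
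\[
{\mathcal F}(t,\zeta)=\frac1{K_0}\int Q(y+\zeta)U^pZ+\frac{K_0^{1/(p-1)}}{t}\int pU^{p-1}Z .
\]
This map is smooth. In the coordinates of (\ref{order}), for $j\ge1$,
\begin{align*}
{\mathcal F}_j(t,\zeta)&=\frac{\beta a_j}{(p+1)K_0}\int|y_j+\zeta_j|^{\beta-2}(y_j+\zeta_j)U^{p+1},\\
{\mathcal F}_0(t,0)&=\frac{\beta\sum_i a_i}{(p+1)K_0}\int|y_1|^\beta U^{p+1}+\frac{\nu K_0^{1/(p-1)}}{t}\int U^p .
\end{align*}
Since $\sum a_i<0$, there is a zero $\omega_0=(t_0,0)$ with $t_0>0$. The matrix $D{\mathcal F}(\omega_0)$ is triangular with nonzero diagonal. Put
\[
T=\omega+D{\mathcal F}(\omega_0)^{-1}\lambda^{-\beta}c=\omega_0+O(|\omega-\omega_0|^2)+o(1).
\]
This map preserves a ball ${\mathcal B}_\delta$ about $\omega_0$ whose radius tends to zero sufficiently slowly with $\delta$. Assertions (i) and (ii) follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The hypothesis on $k$ reads $k<(n-2)s$. The background is given by Proposition \ref{red}, applied with a lattice of dimension $k_0\in\{0,1\}$, and the thin bubbles will hold it in place.

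\smallskip\noindent
{\bf Step 1. The configuration.} Let $N$ be a large even integer; $o(1)$ now refers to $N\to\infty$. Put $d=n-\nu(s+1)=\nu(p-s)\le2$.

\emph{Case A: $s<p$.} This includes $n=4$, $\beta>\frac43$. Take
\[
k_0=0,\quad\bar\mu=N^{(n-1)/d},\quad{\mathcal O}=B_1,\quad S=(N\Z^n\cap B_{\bar\mu})\cup N'\Z^k,
\]
where $N'>\bar\mu$ is a large multiple of $N$, chosen in Step 3. We call the points of $N'\Z^k\setminus\{0\}$ \emph{remote}.

\emph{Case B: $s\ge p$ and $n\ge5$.} With $t_*$ computed for a one-dimensional lattice, take
\begin{gather*}
k_0=1,\quad l=N^2,\quad\bar\mu=t_*l^{(n-2)/n},\quad{\mathcal O}=\R^n\setminus B_1,\\
S=\{P\in N\Z^n:{\rm dist}(P,l\Z^{k_0})\ge\bar\mu\}.
\end{gather*}
Here $S$ contains $(\frac l2,0,\dots,0)+l\Z^n$, and no point is called remote.

In both cases $N=o(\bar\mu)$, and $\tau=N^{-n}\bar\mu^d$ is comparable to a negative power of $\bar\mu$. Moreover
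\begin{equation}\label{tau}
\bar\mu^{-2}=o(\tau)\ \mbox{ in Case A},\qquad\tau=o(\bar\mu^{-2})\ \mbox{ in Case B}.
\end{equation}
For $q=(q_0,q')\in(0,\infty)\times\R^n$ let $\Phi(q)=\int_{\mathcal O}U_q^{s+1}$. We have
\[
\nabla_{q'}\int_{B_1}U_q^{s+1}=-\int_{\partial B_1}xU_q^{s+1},
\]
and $U_q(x)>U_q(-x)$ when $x\cdot q'>0$. Hence, for $q'\neq0$, the quantity $q'\cdot\nabla_{q'}\Phi$ is negative in Case A and positive in Case B.

We fix a cylinder ${\mathcal A}=[q_-,q_+]\times\bar B_r$, independent of $N$. In Case A, $\Phi(q_0,0)=q_0^d\int_{B_{1/q_0}}U^{s+1}$ tends to $0$ as $q_0\to0$ and as $q_0\to\infty$. So we can choose $\mathcal A$ with $\pm\partial_{q_0}\Phi<0$ on the faces $q_0=q_\pm$. In Case B we take ${\mathcal A}=[\frac12,2]\times\bar B_1$. For $q\in\mathcal A$ put
\[
(\mu,\xi)=\bar\mu q,\qquad\cW=\cW_q=\sum_{j\in\Z^{k_0}}U_{\mu,\xi+lj}.
\]
Then $\cW_q\asymp\cW_{(1,0)}\le C\bar\mu^{-\nu}$ and $|\nabla\log\cW_q|\le C/\bar\mu$.

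\smallskip\noindent
{\bf Step 2. The map.} For $R\ge N\bar\mu$ let $S_R=\{P\in S:{\rm dist}(P,\R^{k_0})\le R\}$. This set is finite modulo $l\Z^{k_0}$, and all estimates below are uniform in $R$. The balls $B^P=B_{N/4}(P)$, $P\in S$, are disjoint. Let $\Sigma$ be the set of measurable $l\Z^{k_0}$-periodic functions with $|\sigma|\le\sqrt\tau\,\cW_{(1,0)}$, with the corresponding weighted supremum norm.

Given $\sigma\in\Sigma$ and $q\in\mathcal A$, let $v$ be the solution from Proposition \ref{red}, written in the original variables, and let $h=v+\sigma$. By (\ref{size}), $h=(1+o(1))\cW$. Thus $h=(1+o(1))\eta_P$ on $B^P$, where $\eta_P=\cW(P)$, and $\eta_P^{p-1}N^2\le C(N/\bar\mu)^2=o(1)$. So Lemma \ref{inner} applies around each $P$, with $\rho=N/4$ and some $\delta=o(1)$. Given points $\omega_P\in{\mathcal B}_\delta$ which are $l\Z^{k_0}$-periodic in $P\in S_R$, it yields points $T_P$ and functions $w_P$ centered at $P$. Put
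\[
\sigma'=\sum_{P\in S_R}\sigma_P,\qquad\sigma_P=\one_{\R^n\setminus B^P}\,w_P=(b+o(1))\one_{\R^n\setminus B^P}\,\eta_P^s\,\Gamma(\cdot-P).
\]

\smallskip\noindent
{\bf Step 3. The effect of the thin bubbles.} We claim that
\begin{equation}\label{force}
0\le\sigma'\le C\tau\cW,\qquad c(\sigma')-c(0)=-\tau\Big(\frac{bq_0}{s+1}\nabla\Phi(q)+o(1)\Big),
\end{equation}
where $c$ is the multiplier in Proposition \ref{red} for the parameters $\bar\mu q$.

Consider first the remote points. For a given $x$, at most one of them has $|x-P|<N'/2$. Since $\cW(P)\le C(1+|x-P|/\bar\mu)^{n-2}\cW(x)$, that point contributes at most
\[
C\bar\mu^{-\nu(s-1)}N^{2-n}\cW(x)=C\tau(N/\bar\mu)^2\cW(x).
\]
For the other remote points, $s\ge1$ and $1+|x|\le3\max(|P|,|x-P|)$ give
\[
\sigma_P(x)\le C_N|P|^{-(n-2)s}|x-P|^{2-n}\le C_N\cW(x)\min(|P|,|x-P|)^{-(n-2)s}.
\]
As $k<(n-2)s$, their sum is at most $C_N(N')^{-(n-2)s}\cW(x)$. We fix $N'$ so large that the remote points contribute $o(\tau)\cW$ in all.

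If $P$ is not remote, let $I_P$ be the cube of side $N$ centered at $P$. In both cases $\cW^s\le C\bar\mu^d\cW^p$ on $I_P$. Therefore
\begin{equation}\label{cube}
\sigma_P\le CN^{-n}G(\one_{I_P}\cW^s)\le C\tau G(\one_{I_P}\cW^p).
\end{equation}
Summing and using $G\cW^p\le C\cW$, we obtain the first part of (\ref{force}).

Now pass to the variables of Section \ref{S2}, with $\hat P=(P-\xi)/\mu$ and $\hat{\mathcal O}=({\mathcal O}-q')/q_0$. Then $\sigma_P/\tau$ becomes
\[
(b+o(1))\,q_0^d\,(N/\mu)^n\,W(\hat P)^s\,\Gamma(x-\hat P)\,\one_{\{|x-\hat P|\ge N/(4\mu)\}} .
\]
These are the terms of a Riemann sum of mesh $N/\mu\to0$. Let $x$ stay in a fixed ball. By (\ref{cube}) and Lemma \ref{A1}, the terms with $|x-\hat P|<1/R_1$ or $|\hat P|>R_1$ contribute at most $C/R_1+o(1)$. Hence the rescaled $\sigma'/\tau$ equals $bq_0^dG(\one_{\hat{\mathcal O}}U^s)+o(1)$ locally uniformly, and it is bounded by $CW$. Using (\ref{diff}), (\ref{tail}), $\hat K\rightharpoonup1$ and $Z=G(pU^{p-1}Z)$, we get
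\[
c(\sigma')-c(0)=-\tau\Big(bq_0^d\int_{\hat{\mathcal O}}U^sZ+o(1)\Big).
\]
Since $q_0\nabla\Phi(q)=(s+1)q_0^d\int_{\hat{\mathcal O}}U^sZ$, this proves (\ref{force}).

\smallskip\noindent
{\bf Step 4. The fixed point.} Let $\cV=-c(\sigma')$ in Case A and $\cV=Mc(\sigma')$ in Case B, and write $\cV=(\cV_0,\cV')$. For large $N$,
\begin{equation}\label{inward}
\pm\cV_0<0\ \mbox{ if }q_0=q_\pm,\qquad q'\cdot\cV'<0\ \mbox{ if }|q'|=r .
\end{equation}
Indeed, in Case A we have $c(0)=O(\bar\mu^{-2})=o(\tau)$ by (\ref{size}) and (\ref{tau}), so (\ref{inward}) follows from (\ref{force}) and Step 1. In Case B,
\[
\cV=\mu\nabla E-\tau\Big(\frac{bq_0}{s+1}\nabla\Phi+o(1)\Big).
\]
Lemma \ref{expand} and (\ref{tau}) give $\cV_0=\mu^{-2}(A_1(1-q_0^n)+o(1))$. By (\ref{grad}), $\mu\nabla_\xi E=o(\tau)$, so $q'\cdot\cV'$ has the sign of $-q'\cdot\nabla_{q'}\Phi$ when $|q'|=r$. This proves (\ref{inward}).

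Let $\Pi$ be the nearest point projection onto $\mathcal A$. The map
\[
(\sigma,q,(\omega_P))\longmapsto(\sigma',\Pi(q+\cV),(T_P))
\]
sends the product of $\Sigma$, $\mathcal A$ and finitely many copies of ${\mathcal B}_\delta$ into itself. It is continuous and compact by Lemmas \ref{energy} and \ref{inner}. Schauder's theorem gives a fixed point, and (\ref{inward}) forces $\cV=0$ there. At the fixed point $\sigma=\sigma'$ and
\[
v=G(Kh^p),\qquad w_P=G\big(K\one_{B^P}((w_P+h)^p-h^p)\big).
\]
The function $u=v+\sum_Pw_P$ equals $h+\sum_P\one_{B^P}w_P$. Adding the equations gives $u=G(Ku^p)$.

For large fixed $N$, (\ref{size}) and Lemma \ref{inner}(i) give $|u-\bar u|\le\epsilon\bar u$ with $S_R$ in place of $S$. Also $u\le2\cW+\sum\one_{B^P}w_P$ is locally bounded, uniformly in $R$. Let $R\to\infty$ along a sequence for which $q$ converges and $u$ converges in $C^2_{loc}$. The sums $\bar u$ converge by dominated convergence, and we obtain the required solution. Finally $u(P)\ge C^{-1}\cW(P)^{-s}$ for $P\in S$. This is bounded below on $S$, which gives (\ref{bump}). It is unbounded because $\inf_S\cW=0$.
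\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In this section $K$ satisfies {\bf(K1)}, and $c$ denotes small positive constants. By the Riesz representation theorem, a solution of (\ref{eq}) is the sum of $G(Ku^p)$ and a nonnegative constant. The constant vanishes, since otherwise $G(Ku^p)\equiv\infty$. Thus $u=G(Ku^p)$.

\begin{Lemma}\label{mass}
Every solution of (\ref{eq}) satisfies
\begin{equation}\label{growth}
\int_{B_r(x)}u^p\le Cr^\nu\quad\mbox{for all }x\in\R^n,\ r>0 .
\end{equation}
If $\inf_{x\in\R^k_+}\int_{B_R(x)}u^p>0$ for some $R$, then $k<\nu$.
\end{Lemma}

\begin{proof}
Let $m$ be the integral in (\ref{growth}). Then $u\ge cr^{2-n}m$ on $B_r(x)$, so $m\ge cr^{-2}m^p$. This is (\ref{growth}). The additional hypothesis gives $\int_{B_r(x)}u^p\ge cr^k$ for $x\in\R^k_+$ and $r\ge R$, so $k\le\nu$. If $k=\nu$, it also gives $u(y,z)\ge c|z|^{k+2-n}=c|z|^{-\nu}$ for $y\in[0,\infty)^k$ and $|z|\ge R$. Since $p\nu=n-k$, we get $\int_{B_r}u^p\ge cr^\nu\log r$ for large $r$, contradicting (\ref{growth}).
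\end{proof}

It remains to understand bumps of small mass. From now on we assume {\bf(K2)}, and we pass to subsequences freely. Let $u_i$ be solutions of (\ref{eq}). We call $(y_i,\lambda_i)$ a \emph{bubble of $u_i$ at $x_*$} if $y_i\to x_*$, $\lambda_i\to0$ and
\[
v_i:=K(y_i)^{\frac{1}{p-1}}\lambda_i^\nu u_i(y_i+\lambda_i\,\cdot)\to U\quad\mbox{locally uniformly in }\R^n.
\]
We use the standard selection argument:
\begin{equation}\label{select}
\begin{gathered}
\mbox{if $z_i$ and $r_i$ are bounded and $r_i^\nu u_i(z_i)\to\infty$,}\\
\mbox{then there is a bubble with $|y_i-z_i|<r_i$ and $\lambda_i=o(r_i)$.}
\end{gathered}
\end{equation}
To obtain it, rescale $u_i$ at a maximum point of $(r_i-|x-z_i|)^\nu u_i(x)$ in $B_{r_i}(z_i)$ and apply \cite{CGS} to the limit.

\begin{Lemma}\label{clean}
Let $(y_i,\lambda_i)$ be a bubble of $u_i$ at $x_*$.
\begin{enumerate}
\item[(i)] If $K$ is flat at $x_*$, then $\nabla K(x_*)=0$ and $\int_{|x-y_i|>r}|x-y_i|^{2-n}u_i^p=o(\lambda_i^\nu)$ for each $r>0$.
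\item[(ii)] If $x_*$ is a critical point of order $\beta\le n-2$, then $|y_i-x_*|\le C\lambda_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use Lemma \ref{lin} and its norms with $k=0$ and $K\equiv1$. The map $(\mu,\xi)\mapsto\int(U_{\mu,\xi}-U)\psi$ has a nondegenerate zero at $(1,0)$. By a degree argument we may therefore change $y_i$ and $\lambda_i$ by $o(\lambda_i)$ so that $\phi=v_i-U$ satisfies $\int\phi\psi=0$. Let $K_i(y)=K(y_i+\lambda_iy)/K(y_i)$. Then $\phi=G(pU^{p-1}\phi+f)$, where
\[
f=(K_i-1)(U^p+pU^{p-1}\phi)+\cN,\qquad\cN=K_i(v_i^p-U^p-pU^{p-1}\phi).
\]
By convexity, $\cN\ge0$. All the norms below are finite, because $\int U^pv_i=\int UK_iv_i^p\le Cv_i(0)$. Put $\delta=\|f\|_{**}$ and $e=\|(K_i-1)U^p\|_{**}$. Lemma \ref{lin}(ii) gives
\[
\int U^p|\phi|\le C\delta,\qquad\int Zf=0 .
\]
By (\ref{tail}),
\[
\int_{|y|>R}U^p|\phi|\le\int G(\one_{\{|y|>R\}}U^p)\,|pU^{p-1}\phi+f|\le C\delta/R .
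\]
Since $K_i\to1$ and $\phi\to0$ locally uniformly, it follows that $\|(K_i-1)U^{p-1}\phi\|_{**}=o(\delta)$, and that $\int_{B_R}\cN=o(\delta)$ for each $R$. In particular $\delta\le2(e+\|\cN\|_{**})$. By (\ref{Z}), $Z/U\to(\nu,0,\dots,0)$ at infinity. Therefore $\int Zf=0$ becomes
\[
\int(K_i-1)U^pZ+(\nu\|\cN\|_{**},0,\dots,0)=o(e+\|\cN\|_{**}).
\]
The first component gives $\|\cN\|_{**}\le Ce$. Hence
\begin{equation}\label{bal}
\delta\le Ce,\qquad\int(K_i-1)U^pZ_j=o(e)\quad(1\le j\le n).
\end{equation}
Note that $\int(g\cdot y)U^pZ_j=\frac{g_j}{p+1}\int U^{p+1}$ for $g\in\R^n$.

(i) Let $g=\lambda_i\nabla K(y_i)/K(y_i)$. We use flatness where $\lambda_i|y|$ is small and the boundedness of $K_i$ elsewhere, and find
\[
\int|K_i-1-g\cdot y|U^{p+1}=o(|g|+\lambda_i^{n-2}).
\]
Now (\ref{bal}) gives $g=o(\lambda_i^{n-2})$. Thus $\nabla K(x_*)=0$, and $\delta\le Ce=o(\lambda_i^{n-2})$. Since $K_iv_i^p=U^p+pU^{p-1}\phi+f$,
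\[
\int_{|y|>r/\lambda_i}Uv_i^p\le C_r\lambda_i^n+C\delta=o(\lambda_i^{2\nu}).
\]
Scaling back gives the assertion.

(ii) Suppose that $d_i=|y_i-x_*|$ satisfies $d_i/\lambda_i\to\infty$, and let $(y_i-x_*)/d_i\to\omega$. By (\ref{order}), $(K_i-1)/(\lambda_id_i^{\beta-1})$ converges pointwise to $\nabla Q(\omega)\cdot y/K(x_*)$ and is bounded by $C(1+|y|)^\beta$. Since $\nabla Q(\omega)\ne0$, dominated convergence contradicts (\ref{bal}).
\end{proof}

Let $u$ satisfy (\ref{eq}) and (\ref{bump}). With $R$ as in (\ref{bump}), put
\[
m(x)=\int_{B_{R+1}(x)}u^p,\qquad H(x)=\int_{|x'-x|>R+1}\frac{u^p(x')}{|x'-x|^{n-2}}\,dx' .
\]
We have $u\ge cH(x)$ on $B_{R+1}(x)$. In particular $H$ is bounded, by (\ref{growth}).

\begin{Proposition}\label{small}
Let $x_i\in\R^k_+$ satisfy $m(x_i)\to0$ and $H(x_i)\ge cm(x_i)$. Then $K$ has an active point, of order $\beta$ say, such that $H(x_i)^{s(\beta)}\le Cm(x_i)$ along a subsequence.
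\end{Proposition}

\begin{proof}
Write $m_i=m(x_i)$ and $H_i=H(x_i)$. Replacing $u$ by integer translates $u_i$, we may assume that $x_i$ is bounded.

\smallskip\noindent
{\bf Step 1. The blow-up point.} By (\ref{bump}), $m_i\to0$ and the gradient estimate, $u_i$ is unbounded on $B_{R+1/4}(x_i)$. So (\ref{select}) gives a bubble $(y_i,\lambda_i)$ at some $x_*$ with $|y_i-x_i|\le R+\frac12$, and $m_i\ge c\lambda_i^\nu$. If $K$ were flat at $x_*$, Lemma \ref{clean}(i) would give $H_i=o(m_i)$. Hence $x_*$ is a critical point of some order $\beta\le n-2$. We may assume that $x_*=0$ and $K(0)=1$. Fix $r_0\le\frac1{10}$ such that $0$ is the only critical point in $\bar B_{3r_0}$. Then
\begin{equation}\label{upper}
u_i(x)\le C|x|^{-\nu}\quad\mbox{in }B_{2r_0}.
\end{equation}
Otherwise (\ref{select}), with $r_i=|z_i|/2$, gives a bubble $(y_i',\lambda_i')$ with $|y_i'|\le3r_0$ and $\lambda'_i=o(|y_i'|)$. This contradicts Lemma \ref{clean}(ii) if $y_i'\to0$, and Lemma \ref{clean}(i) otherwise.

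By (\ref{upper}) and Harnack's inequality, $u_i(x)\asymp\bar u_i(|x|)$ in $B_{r_0}$, where the bar now denotes the spherical mean. Since $\bar u_i$ is decreasing and $m_i\to0$, we have $\bar u_i(r)\to0$ for each $r>0$. Let $h_i=\bar u_i(r_0)$. Then $cH_i\le h_i\to0$.

\smallskip\noindent
{\bf Step 2. The outermost bubble.} Let $w_i(r)=r^\nu\bar u_i(r)$. As $|y_i|\le C\lambda_i$, we have $w_i(\lambda_i)\ge c$. For a small $\delta_1>0$, let $\mu_i$ be the largest $r\le r_0$ with $w_i(r)=\delta_1$. Then $\mu_i\to0$, and $\mu_i^\nu u_i(\mu_i\,\cdot)$ converges in $C^1_{loc}(\R^n\setminus\{0\})$ to a positive solution of $-\Delta v=v^p$ with $r^\nu\bar v\le\delta_1$ for $r\ge1$. By \cite{CGS}, either $v$ is a bubble, or $v$ is radial and $r^\nu v$ is a periodic solution of $w''=\nu^2w-w^p$ in the variable $t=\log r$. In the second case $\max w\ge\nu^\nu$. So for $\delta_1<\nu^\nu$ we have $v=U_q$ for some $q=(q_0,q')$. In particular $m_i\ge c\mu_i^\nu$.

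We claim that
\begin{equation}\label{neck}
\bar u_i(r)\asymp\mu_i^\nu r^{2-n}+h_i\quad\mbox{for }\mu_i\le r\le r_0 .
\end{equation}
The lower bound holds because $\bar u_i$ decreases and $r^{n-2}\bar u_i$ increases. For the upper bound, regard $w=w_i$ as a function of $t\in[t_1,t_2]=[\log\mu_i,\log r_0]$. It satisfies $w''\ge\nu^2w-Cw^p$ and $w\le\delta_1$. Fix $\nu_1\in(\nu/p,\nu)$. If $\delta_1$ is small, then $w''\ge\nu_1^2w$, and so
\[
w\le f_1+f_2,\qquad f_j=w(t_j)e^{-\nu_1|t-t_j|}.
\]
Since $p\nu_1>\nu$, the function $w+C'(f_1^p+f_2^p)$ is a subsolution of $\partial_t^2-\nu^2$ for large $C'$. The maximum principle gives $w\le C\sum_jw(t_j)e^{-\nu|t-t_j|}$, which proves (\ref{neck}).

\smallskip\noindent
{\bf Step 3. The neck.} Let $\rho_i=\min\big(r_0/2,(\mu_i^\nu/h_i)^{1/(n-2)}\big)$. By (\ref{neck}), $h_i\ge c\mu_i^\nu$, so $h_i\rho_i^{n-2}\asymp\mu_i^\nu$. Also $\mu_i/\rho_i\to0$. By (\ref{neck}) again, $u_i(\rho_i\,\cdot)/h_i$ converges in $C^1_{loc}(\{0<|y|<\lim r_0/\rho_i\})$ to a harmonic function
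\[
A|y|^{2-n}+B(y)\asymp|y|^{2-n}+1 ,
\]
where $A>0$ and $B$ is harmonic across $0$. We show that $B(0)>0$.

If $\rho_i\to0$, then $B$ is a positive constant by Liouville's theorem. Otherwise $h_i\le C\mu_i^\nu\le Cm_i\le CH_i$. Let $g_i$ be the potential of the restriction of $Ku_i^p$ to the complement of $B_{R+1}(x_i)$. It is harmonic in $B_{r_0}$, and $g_i(0)\ge cH_i\ge c'h_i$. As $u_i-g_i$ is the potential of a nonnegative function, $r^{n-2}(\bar u_i(r)-g_i(0))$ is nondecreasing on $(0,r_0)$. In the limit, $A+r^{n-2}(B(0)-c')$ is nondecreasing. Hence $B(0)\ge c'$.

\smallskip\noindent
{\bf Step 4. Pohozaev identities.} A solution of (\ref{eq}) satisfies
\begin{align*}
\frac1{p+1}\int_{B_r}(x\cdot\nabla K)u^{p+1}&=\int_{\partial B_r}\Big(\nu uu_r+ru_r^2-\frac r2|\nabla u|^2+\frac{rKu^{p+1}}{p+1}\Big),\\
\frac1{p+1}\int_{B_r}u^{p+1}\nabla K&=\int_{\partial B_r}\Big(u_r\nabla u-\frac{x}{2r}|\nabla u|^2+\frac xr\,\frac{Ku^{p+1}}{p+1}\Big).
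\end{align*}
For the function $A|y|^{2-n}+B(y)$, the quadratic part of the first boundary integral equals $-2\nu^2|S^{n-1}|AB(0)<0$. We apply the identities to $u_i$ with $r=\rho_i$. By (\ref{upper}) and (\ref{neck}),
\[
\mu_i^\nu u_i(\mu_iy)\le C\min(|y|^{-\nu},|y|^{2-n})\quad\mbox{for }|y|\le\rho_i/\mu_i.
\]
Since $1<\beta<n$, dominated convergence applies to the left sides, however many smaller bubbles there are. Using Step 3 and $h_i^2\rho_i^{n-2}\asymp h_i\mu_i^\nu$ on the right sides, we obtain
\begin{gather}
-\mu_i^\beta\Big(\beta\int QU_q^{p+1}+o(1)\Big)\asymp h_i\mu_i^\nu,\label{P1}\\
\mu_i^{\beta-1}\Big(\int U_q^{p+1}\nabla Q+o(1)\Big)=O(h_i\mu_i^\nu/\rho_i).\label{P2}
\end{gather}
By (\ref{P1}), $h_i\mu_i^\nu\le C\mu_i^\beta$. Then (\ref{P2}) and $\mu_i/\rho_i\to0$ give $\int U_q^{p+1}\nabla Q=0$. The $j$-th component of this integral is an odd, strictly monotone function of $q'_j$, so $q'=0$. Hence $\int QU_q^{p+1}$ is a positive multiple of $\sum a_j\ne0$. Now (\ref{P1}) gives $\sum a_j<0$ and $h_i\asymp\mu_i^{\beta-\nu}$. As $h_i\to0$, we must have $\beta>\nu$, so $0$ is active. Finally
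\[
H_i^{s(\beta)}\le Ch_i^{s(\beta)}\le C\mu_i^\nu\le Cm_i .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
If $u$ is bounded, so is $\nabla u$. Then (\ref{bump}) gives $\inf_{\R^k_+}m>0$, and $k<\nu$ by Lemma \ref{mass}. This does not use {\bf(K2)}. For general $u$ there are two cases.

\smallskip\noindent
{\bf Case 1. $K$ has no active point.} By Proposition \ref{small}, $H(x)/m(x)\to0$ as $m(x)\to0$ with $x\in\R^k_+$. If $|x-x'|=2R+3$, then $m(x')\le CH(x)$. So there is $m_0>0$ such that, for any two points $x,x'\in\R^k_+$ at this distance, $m(x)\le m_0$ implies $m(x')\le\frac12m(x)$. But then also $m(x)\le\frac12m(x')$, which is absurd. Hence $m>m_0$ on $\R^k_+$, and $k<\nu$ by Lemma \ref{mass}.

\smallskip\noindent
{\bf Case 2. $K$ has an active point.} Let $s=s(\beta_*)\ge1$. This is the largest value of $s(\beta)$ at an active point, and $k^*(K)=(n-2)s$. We have
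\begin{equation}\label{mH}
m(x)\ge cH(x)^s\quad\mbox{for all }x\in\R^k_+ .
\end{equation}
Indeed, suppose that $m(x_i)/H(x_i)^s\to0$. Since $H$ is bounded, Proposition \ref{small} applies, and it gives $H(x_i)^s\le Cm(x_i)$ along a subsequence, a contradiction.

Assume that $k\ge(n-2)s$. Suppose first that $s>1$, and let ${\mathcal M}(r)=\int_{B_r}u^p$. For large $r$ there are at least $cr^k$ disjoint balls $B_{R+1}(x)$ with $x\in\R^k_+$ and $2r\le|x|\le3r$. At their centers $H\ge cr^{2-n}{\mathcal M}(r)$. By (\ref{mH}),
\[
{\mathcal M}(4r)\ge{\mathcal M}(r)+cr^{k-(n-2)s}{\mathcal M}(r)^s\ge{\mathcal M}(r)+c{\mathcal M}(r)^s .
\]
Hence ${\mathcal M}(r)\to\infty$, and then ${\mathcal M}(4r)/{\mathcal M}(r)\to\infty$. This contradicts (\ref{growth}).

If $s=1$, let $\Lambda=(2R+3)\{1,\dots,J\}^k$. For $x\in\Lambda$, (\ref{mH}) gives
\[
m(x)\ge c\sum_{x'\in\Lambda\setminus\{x\}}m(x')|x-x'|^{2-n}.
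\]
Divide by $m(x)$ and sum over $x$. Since $\frac{m(x')}{m(x)}+\frac{m(x)}{m(x')}\ge2$ and $k\ge n-2$,
\[
J^k\ge c\sum_{x\ne x'}|x-x'|^{2-n}\ge cJ^k\log J .
\]
This fails for large $J$. Thus $k<(n-2)s$.
\end{proof}

\appendix
\section{Basic estimates}

We use two elementary bounds. For $\delta>0$ and $R\ge1$,
\begin{equation}\label{pot}
G\big((1+|x|)^{-n-\delta}\big)\le C_\delta(1+|x|)^{2-n},\qquad G(\one_{B_R}U)\le CR^2U .
\end{equation}
Both follow by splitting the integral at distance $(1+|x|)/2$ from $x$. The first holds in every dimension at least $3$, and we also use it in $\R^{n-k}$. The notation is that of Section \ref{S2}.

\begin{Lemma}\label{A1}
Let $0\le k<\nu$. Then $0\le W^p-W_p\le CL^{2-n}W^{p-1}$ and
\[
\|G(W^p-W_p)\|_*+\int_\Omega(W^p-W_p)\le\frac CL,\qquad\|GW^p\|_*+\int_\Omega W^p\le C .
\]
If $D_R=\{x:{\rm dist}(x,L\Z^k)>R\}$, then
\begin{equation}\label{tail}
\|G(\one_{D_R}W^p)\|_*+\int_{\Omega\cap D_R}W^p\le\frac CR+\frac CL .
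\end{equation}
For fixed $L$, $\|G(\one_{\{|z|>R\}}W^p)\|_*\to0$ as $R\to\infty$.
\end{Lemma}

\begin{proof}
For $k=0$ everything follows from (\ref{pot}). Let $k\ge1$ and $\Theta=(1+|z|/L)^{k+2-n}$. In $\Omega$,
\[
W-U\asymp\sum_{j\ne0}(L|j|+|z|)^{2-n}\asymp L^{2-n}\Theta,\qquad0\le W^p-W_p\le pW^{p-1}(W-U).
\]
This gives the first assertion. In $\Omega\cap B_L$ we have $W\le CU$, so $W^p-W_p\le CL^{-1}(1+|x|)^{-n-1}$. In $\Omega\setminus B_L$ we have $W\le CL^{2-n}\Theta$. Thus, in $\R^n$,
\[
W^p-W_p\le CL^{-1}\big((1+|x|)^{-n-1}\big)^\#+CL^{-n-2}\Theta^p .
\]
The condition $k<\nu$ is equivalent to $p(n-2-k)>n-k$. Hence $\int_\Omega\Theta^p\le CL^n$, and (\ref{pot}) in $\R^{n-k}$ gives $G\Theta^p\le CL^2\Theta\le CL^nW$. This proves the bounds on $W^p-W_p$. The bounds on $W^p$ and (\ref{tail}) follow from these, from $GW_p=W$, and from $\one_{\{|x|>R\}}U^p\le CR^{-1}(1+|x|)^{-n-1}$. For fixed $L$ we have $W\asymp(1+|z|)^{k+2-n}$, and the last assertion follows from (\ref{pot}) in $\R^{n-k}$.
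\end{proof}

\begin{Lemma}\label{A2}
Let $g$ be bounded and $\Z^n$-periodic with mean zero, and let $\chi_g$ be the periodic solution of $-\Delta\chi_g=g$ with mean zero. Write $\hat g(x)=g(\xi+\mu x)$. If $f$ is smooth and $|\nabla^mf|\le C_mU^p$ for all $m\ge0$, then for $\mu\ge1$
\[
|G(\hat gf)-\mu^{-2}\hat\chi_gf|\le C\mu^{-3}U .
\]
\end{Lemma}

\begin{proof}
Computing $-\Delta(\hat\chi_gf)$, we find
\[
G(\hat gf)=\mu^{-2}\hat\chi_gf+2\mu^{-1}G\big(\widehat{\nabla\chi_g}\cdot\nabla f\big)+\mu^{-2}G(\hat\chi_g\Delta f).
\]
The functions $\chi_g$ and $\nabla\chi_g$ are bounded and periodic with mean zero. So the identity gives $|G(\hat gf)|\le C\mu^{-1}U$ for every pair $g,f$ as in the lemma. Applying this to the last two terms improves the bound to $C\mu^{-2}U$. Applying the improved bound to the same terms proves the lemma.
\end{proof}

For $\beta\ge2$, condition $(*)_\beta$ includes the requirements $K\in C^{1,1}_{loc}$ and
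\begin{equation}\label{star}
|\nabla^2K|\le C|\nabla K|^{\frac{\beta-2}{\beta-1}}.
\end{equation}

\begin{Lemma}\label{A3}
A $C^1$ function $K$ is flat at its regular points and at its critical points of order $\beta>n-2$. It is flat everywhere if $n=3$, or if $n\ge4$, $K\in C^{1,1}_{loc}$ and (\ref{star}) holds with some $\beta>n-2$.
\end{Lemma}

\begin{proof}
Let ${\mathcal R}=|K(x+y)-K(x)-\nabla K(x)\cdot y|$. We always have ${\mathcal R}=o(|y|)$, which settles regular points and the case $n=3$. In the other cases it suffices to show that, for each $\delta>0$,
\[
{\mathcal R}\le\delta|\nabla K(x)||y|+C_\delta|y|^\beta\quad\mbox{for $(x,y)$ near $(x_*,0)$}.
\]
At a critical point $x_*=0$ of order $\beta$ we have $|\nabla K(x)|\asymp|x|^{\beta-1}$. For small $\epsilon>0$, (\ref{order}) shows that the first term bounds $\mathcal R$ when $|y|\le\epsilon|x|$, and the second does when $|y|\ge\epsilon|x|$. Under (\ref{star}), the function $d=|\nabla K|^{1/(\beta-1)}$ is Lipschitz. Hence ${\mathcal R}\le C(d(x)+|y|)^{\beta-2}|y|^2$, and Young's inequality finishes the proof.
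\end{proof}

\end{document}
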